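\documentclass{llncs}
\usepackage[margin=1.18in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{Wealth Inequality and the Center of Mass:\\ A Short Proof of the Iniquity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Tolls can make selfish routing efficient, but they weigh differently on rich and poor travelers. The Iniquity Theorem of Gemici, Koutsoupias, Monnot, Papadimitriou and Piliouras makes this precise: in a symmetric congestion game, deducting equilibrium costs from incomes can only raise the Gini coefficient. We prove the theorem by comparing every agent with the one who sits at the center of mass of income. The comparison of Lorenz curves on which the original proof rests is replaced by one integral of a nonnegative function. The argument is self-contained, covers both cost models, and determines exactly when the increase is strict. It also yields Lorenz dominance and a formula for the iniquity index.
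\end{abstract}

\section{Introduction}

A toll asks the same amount of everyone who uses a road, whatever their means. Does pricing congestion therefore make a society less equal? Gemici et al.~\cite{GKMPP} studied this question for nonatomic congestion games in which costs depend on income. Their main result, the \emph{Iniquity Theorem}, states that if all agents share a source and a destination, then the Gini coefficient after the game is at least the Gini coefficient before it.

Their proof has three lemmas. One is a short deviation argument, which shows that equilibrium costs act as a regressive tax. The other two carry most of the work. They rescale the new incomes to the old mean, find a point where the two distributions cross, and compare the Lorenz curves by a separate argument on each side of that point. \emph{All of these steps can be dropped.} Picture income as mass spread along the interval of ranks $[0,1]$. The Gini coefficient $G$ records where this mass balances, namely at $(1+G)/2$. We only have to see which way the game tips the balance.

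\paragraph{Example: Pigou's network.}
Take two parallel links with latencies $1$ and $z$ at load $z$, with a toll of $1/2$ on the second, and give the agent of rank $x$ income $2x$. Income balances at rank $2/3$. At equilibrium the richer half takes the tolled link, and the cost of agent $x$ per unit of her income is $\min\{1,\frac12+\frac1{4x}\}$. At the balance point this rate is $7/8$. If everyone were charged at that rate, the balance would be undisturbed. Instead, everyone to the left is charged more and everyone to the right less, so the balance tips toward the rich.

\medskip\noindent
{\bf Our contributions.}
In Section~\ref{sec:main} we show that this reasoning is a complete proof in general. Its only tool is one exchange of the order of integration. It needs no rescaling, no crossing point, no continuity, and no check that the game preserves the order of incomes. It also proves somewhat more than the original. It identifies the case of equality, and it needs only the \emph{total} income to stay positive, whereas \cite[Lemma~2]{GKMPP} needs this of every income. In Section~\ref{sec:index} we read off a formula for the iniquity index from the same computation.

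\section{Related Work}

The theorem is not new, and the ingredients of our proof are classical. What we offer is the shorter route that results from combining them.

{\bf Tolls and Inequality.} The model and the theorem come from \cite{GKMPP}, as does the observation that equilibrium costs are regressive, which we prove again below. Jalota et al.~\cite{Jalota} show that refunding toll revenue can reverse the effect. They take it as an axiom on the inequality measure that regressive taxes raise it.

{\bf Progressive Taxation.} Fellman~\cite{Fellman}, Jakobsson~\cite{Jakobsson} and Kakwani~\cite{KakwaniA} showed that a tax with a monotone average rate moves the whole Lorenz curve in one direction. Lemmas 1 and 2 of \cite{GKMPP} establish this by a crossing argument, as does \cite[Theorem~2.1]{Aaberge}. It can also be seen from the convexity of one Lorenz curve as a function of the other \cite{KakwaniA}. These routes reach the Gini coefficient through Lorenz dominance. Ours does not, and it applies even to some games in which the Lorenz curves cross.

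{\bf The Pivotal Rank.} The center-of-mass description of the Gini coefficient is a form of the covariance formula of Lerman and Yitzhaki~\cite{LY}; see also Di Maio~\cite{DiMaio}. The rank $(1+G)/2$ is known to separate the people whose gains lower the coefficient from those whose gains raise it \cite{Hoffmann,LL,SK}. This is the idea closest to ours. Subtracting the value of a monotone function at the mean is the familiar one-variable proof of Chebyshev's integral inequality, and our key computation is an instance of that device. We assume none of these results.

\section{Model Description}

We work in the model of \cite{GKMPP}. Integrals without limits are over $(0,1)$.

\paragraph{Game and income.}
There is a finite set $E$ of edges, with tolls $\tau_e\ge0$, and a family $\mathcal P$ of nonempty subsets of $E$, the paths, available to all agents. The agent of type $x\in(0,1)$ has income $q(x)$, where $q$ is positive, nondecreasing and integrable. We leave out the types $0$ and $1$, which have measure zero. A flow $F$ measurably assigns a path $F(x)$ to each type, and $c^F(e)$ is the measure of the types that use $e$.

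\paragraph{Costs and equilibrium.}
Edge $e$ costs $f_e(w,z,\tau_e)$ to an agent of income $w$ when its congestion is $z$. The functions $f_e$ are nonnegative and nonincreasing in $w$. (They are also monotone in $z$ and $\tau_e$ in \cite{GKMPP}, which we do not need.) Under $F$, the cost of path $P$ to type $x$ is
\[
 \sum_{e\in P}f_e\big(q(x),c^F(e),\tau_e\big)\quad\text{(CF1)}
 \qquad\text{or}\qquad
 q(x)\sum_{e\in P}f_e\big(q(x),c^F(e),\tau_e\big)\quad\text{(CF2)},
\]
according to the model chosen. \emph{Canonical} costs are the case of (CF2) with $f_e=\ell_e(z)+\tau_e/w$ for latencies $\ell_e\ge0$. We write $\cost^F(x)$ for the cost of $F(x)$ to type $x$. The flow is a \emph{Nash equilibrium} if each type uses a path of least cost to her.

\paragraph{Income after the game.}
Call $r(x)=\cost^F(x)/q(x)$ the \emph{burden} of type $x$. For $\alpha>0$, the \emph{ex post} income is
\[
 \hat q=q-\alpha\,\cost^F=(1-\alpha r)\,q .
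\]
Let $\mu=\int q$ and $\hat\mu=\int\hat q$. We allow every $\alpha$ with $\hat\mu>0$, which is what is needed to speak of shares of income.

\paragraph{Gini coefficient.}
For an integrable income profile $h$ with positive total, the Lorenz curve $L_h(t)$ is the share of that total held by the poorest fraction $t$ of the agents. The Gini coefficient is $G(h)=1-2\int L_h(t)\,dt$.

\section{Tolls Tip the Balance Toward the Rich}
\label{sec:main}

\begin{theorem}\label{thm:main}
{\bf The Iniquity Theorem.} Let $F$ be a Nash equilibrium of a symmetric congestion game with type-specific costs, under either (CF1) or (CF2) and with any tolls. Then
\[
 G(q)\le G(\hat q).
\]
Equality holds if and only if the burden $r$ is constant.
\end{theorem}

We first note that the burden falls with income. We then express the Gini coefficient as a center of mass, and finally take moments about that center.

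\begin{proof}
Put $k=1$ under (CF1) and $k=0$ under (CF2). At equilibrium,
\begin{equation}\label{eq:min}
 r(x)=q(x)^{-k}\cdot\min_{P\in\mathcal P}\sum_{e\in P}f_e\big(q(x),c^F(e),\tau_e\big).
\end{equation}
Both factors are nonnegative and nonincreasing in $x$, so $r$ is nonincreasing.

In any profile $h$, the poorest fraction $t$ holds at most $\int_0^t h$, and exactly this much if $h$ is nondecreasing. Since $\int_0^1\!\int_0^t h(x)\,dx\,dt=\int(1-x)h(x)\,dx$, the definition of $G$ gives
\begin{equation}\label{eq:center}
 \frac{1+G(h)}2\ \ge\ \frac{\int x\,h(x)\,dx}{\int h(x)\,dx},
 \qquad\text{with equality if $h$ is nondecreasing.}
\end{equation}

Thus $m=(1+G(q))/2$ is the center of mass of $q$: it lies in $(0,1)$, and $\int(x-m)\,q(x)\,dx=0$. Subtracting a constant multiple of $q$ from $\hat q$ therefore does not change the moment about $m$. Apply \eqref{eq:center} to $\hat q$, and subtract $(1-\alpha r(m))\,q$:
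\begin{equation}\label{eq:key}
 \frac{\hat\mu}2\big(G(\hat q)-G(q)\big)
 \ \ge\ \int(x-m)\,\hat q(x)\,dx
 \ =\ \alpha\int(x-m)\big(r(m)-r(x)\big)\,q(x)\,dx .
\end{equation}
The last integrand is nonnegative because $r$ is nonincreasing. Hence $G(q)\le G(\hat q)$.

If $r(y)\ne r(m)$ for some $y$, the integrand is positive throughout $(0,y]$ or throughout $[y,1)$, so the inequality is strict. If $r$ is constant, then $\hat q$ is a positive multiple of $q$ and no share changes.\qed
\end{proof}

The proof of the theorem is now complete. The rest of the paper draws consequences from it.

\paragraph{When the increase is strict.}
Positive tolls alone do not exclude equality. Under (CF2), the admissible edge costs $f_e=\ell_e(z)+\tau_e$ give everyone the same burden. The word ``lower'' in \cite[Theorem~1]{GKMPP} must therefore be read as $\le$, which is what is proved there. In the natural cases, however, the increase is strict.

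\begin{corollary}
Suppose that $q$ is not constant. Then $G(q)<G(\hat q)$ if (a) costs are canonical and all tolls are positive, or (b) the model is (CF1) and some type has positive cost.
\end{corollary}

\begin{proof}
Choose $x<y$ with $q(x)<q(y)$. In case (a), each of the finitely many sums in \eqref{eq:min} is strictly smaller at $y$ than at $x$, so $r(y)<r(x)$. In case (b), a constant burden would be positive, giving $\cost^F(x)<\cost^F(y)$. But under (CF1), $\cost^F$ is the minimum in \eqref{eq:min}, which is nonincreasing.\qed
\end{proof}

With canonical costs and no tolls the burden is constant, so in case (a) the whole increase is due to the tolls.

\paragraph{Other measures of inequality.}
The proof in \cite{GKMPP} also gives $L_{\hat q}\le L_q$, and with it the conclusion for every inequality measure that respects the Lorenz order. Our computation does the same after a change of weight. Fix $t\in(0,1)$ and replace $x-m$ by $\varphi(x)=L_q(t)-\mathbf 1_{\{x\le t\}}$. Then $\int\varphi q=0$, with $\varphi\le0$ up to $t$ and $\varphi\ge0$ beyond it. As in \eqref{eq:key},
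\[
 \hat\mu\big(L_q(t)-L_{\hat q}(t)\big)
 \ \ge\ \int\varphi(x)\,\hat q(x)\,dx
 \ =\ \alpha\int\varphi(x)\big(r(t)-r(x)\big)\,q(x)\,dx\ \ge\ 0 .
\]

\paragraph{The asymmetric case.}
Inequality \eqref{eq:key} uses nothing about the game. So even with several source-destination pairs, the Gini coefficient cannot fall if $r\ge r(m)$ to the left of $m$ and $r\le r(m)$ to the right. This condition does not imply Lorenz dominance. Let three classes of equal size have incomes $1,2,6$ and travel on separate roads, and let only the middle class bear a cost, which leaves incomes $1,1,6$. Here $m=37/54$ lies in the top class, the condition holds, and the Gini coefficient rises from $10/27$ to $5/12$. Yet the share of the poorest third also rises, from $1/9$ to $1/8$.

\section{A Formula for the Iniquity Index}
\label{sec:index}

The iniquity index of a game $\Gamma$, at the equilibrium $F$, is $I(\Gamma)=\lim_{\alpha\to0^+}(G(\hat q)-G(q))/\alpha$ \cite{GKMPP}. The integral in \eqref{eq:key} evaluates it whenever the burden is bounded. By \eqref{eq:min}, this is so if incomes are bounded away from zero, as the model of \cite{GKMPP} assumes.

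\begin{corollary}
If $r$ is bounded, then
\[
 I(\Gamma)=\frac2\mu\int|x-m|\,|r(x)-r(m)|\,q(x)\,dx=\frac2\mu\int(m-x)\,\cost^F(x)\,dx .
\]
\end{corollary}

\begin{proof}
For small $\alpha$, both $1-\alpha r$ and $q$ are positive and nondecreasing, and hence so is $\hat q$. Then \eqref{eq:key} is an equality. Dividing it by $\alpha\hat\mu/2$ and letting $\alpha\to0$ gives the first formula. The second follows from $\int(x-m)\,q(x)\,dx=0$.\qed
\end{proof}

The second expression is a form of Kakwani's formula for the redistributive effect of a tax \cite{KakwaniB}. In the Pigou example of the introduction, $\mu=1$, $m=2/3$ and $\cost^F(x)=q(x)-\max\{0,x-\frac12\}$. So
\[
 I(\Gamma)=2\int_{1/2}^1\Big(x-\frac23\Big)\Big(x-\frac12\Big)\,dx=\frac1{24},
\]
in agreement with \cite[Theorem~4]{GKMPP} at $\beta=1$.

\section{Conclusion}

The Iniquity Theorem comes down to a comparison with the agent of rank $(1+G)/2$. Those below her give up at least as large a fraction of their income as she does, and those above her give up no larger a fraction. Symmetry of the game serves only to guarantee this. It would be interesting to find natural classes of multicommodity networks that give the same guarantee, since the proof would apply to them unchanged.

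\end{document}
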